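\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[left=30mm, right=30mm, top=25mm, bottom=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\trop}{\mathrm{trop}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\Sb}{\overline{\Sigma}}

\title{Tropicalizing a non-Archimedean lattice by Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
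Elmaazouz described the tropicalization of a non-Archimedean lattice as the
support of a polyhedral complex, and as a tropical semimodule with explicit
generators. We give a short proof of both descriptions. Its algebraic part
consists of expanding a bordered minor once along a row and once along a
column. The first expansion yields inequalities that cut out the
tropicalization, and the second yields its generators. The same inequalities
reduce the extension to valuated bimatroids to a substitution in the exchange
axiom.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field $K$ of generalized Puiseux series
$\sum_{\alpha\in\R}a_\alpha t^\alpha$, where $a_\alpha\in\C$ and only finitely
many exponents occur below any given bound. The smallest exponent defines a
valuation $\val\colon K\to\Rb:=\R\cup\{\infty\}$, with valuation ring
$\Ocal_K$. We apply $\val$ to vectors coordinatewise, and give $\Rb^n$ the
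product of the order topologies.

For $v,w\in\Rb^n$ and $\lambda\in\Rb_{\geq0}:=[0,\infty]$, let $v\oplus w$ be
the coordinatewise minimum and let $\lambda\odot v:=(\lambda+v_j)_{j=1}^n$. A
\emph{semimodule} is a nonempty subset of $\Rb^n$ that is stable under these
two operations. We abbreviate $J\cup\{j\}$ to $Jj$, and
$(J\cup\{j\})\setminus\{k\}$ to $Jj\setminus k$. An empty minimum is $\infty$
and an empty determinant is $1$.

\subsection{Lattices and their tropicalizations}

Fix an $r\times n$ matrix $A$ over $K$ of rank $r\geq1$, with rows
$A_1,\dots,A_r$. It defines a \emph{lattice} $L:=\Ocal_K^rA$ of rank $r$, which
spans the linear space $V:=K^rA$. We assume throughout that $L$ lies in no
coordinate hyperplane, that is, $A$ has no zero column. The
\emph{tropicalization} of $L$, introduced in \cite{E25}, is
\[
    \trop(L):=\{\val(x)\colon x\in L\}\subset\Rb^n.
\]

\subsection{The entropy vector and its complex}

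Following \cite{E22,E25}, the \emph{entropy vector} $h=(h_J)_{J\subset[n]}$ of
$L$ is given by
\[
    h_J:=\min_{I\subset[r],\ |I|=|J|}\val(\det A_{I\times J}).
\]
The entry $h_J$ is finite exactly when the columns of $A$ indexed by $J$ are
linearly independent. Hence
\begin{equation}\label{eq:H}
    h_\varnothing=0,\qquad h_j<\infty\ \text{ for all }j\in[n],\qquad
    h_{Jj}<\infty\ \Longrightarrow\ h_J<\infty .
\end{equation}
The next two definitions come from \cite{E25}. They make sense for any
$h\colon2^{[n]}\to\Rb$ that satisfies \eqref{eq:H}.

\begin{definition}
The \emph{entropy polynomial} is the function
$\varphi(v):=\max_{J\subset[n]}(v_J-h_J)$ on $\R^n$, where
$v_J:=\sum_{j\in J}v_j$. Its regions of linearity are the maximal cells of a
polyhedral complex. Label each maximal cell by the set $J$ that attains the
maximum on it, and each other cell by the union of the labels of the maximal
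cells containing it. The cells labeled $[n]$ form a subcomplex $\Sigma$. We
write $|\Sigma|$ for its support and $|\Sb|$ for the closure of $|\Sigma|$ in
$\Rb^n$. When $h$ comes from $L$, we add the subscript $L$.
\end{definition}

\begin{definition}
For each $J\subsetneq[n]$ with $h_J<\infty$, the \emph{generator}
$u_J\in\Rb^n$ has coordinates
\[
    u_{J,j}:=h_{Jj}-h_J\quad\text{for }j\notin J,\qquad
    u_{J,j}:=\infty\quad\text{for }j\in J.
\]
We denote by $C:=\bigoplus_J\Rb_{\geq0}\odot u_J$ the semimodule that these
vectors generate.
\end{definition}

\subsection{Main results}

We give a new proof of the following two theorems of Elmaazouz.

\begin{theorem}[{\cite[Theorem 1.10]{E25}}]\label{thm:A}
We have $\trop(L)=|\Sb_L|$. The quotient map
$\pi\colon\R^n\to\R^n/\R(1,\dots,1)$ sends $|\Sigma_L|$ onto the tropical
linear space $\trop(\PP(V))$, and $\dim(\Sigma_L)=r$.
\end{theorem}

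\begin{theorem}[{\cite[Theorem 1.12]{E25}}]\label{thm:B}
The set $|\Sb_L|$ is a semimodule, and it is generated over $\Rb_{\geq0}$ by
the vectors $u_J$. In other words, $|\Sb_L|=C$.
\end{theorem}

Our tool is the following system of inequalities on $v\in\Rb^n$:
\begin{equation}\label{eq:star}\tag{$\ast$}
    v_j+h_J\ \geq\ \min\Big(h_{Jj},\
    \min_{k\in J}\big(v_k+h_{Jj\setminus k}\big)\Big)
    \qquad\text{for all }J\subset[n]\text{ and }j\notin J.
\end{equation}
One Laplace expansion shows that $\trop(L)$ satisfies \eqref{eq:star}, and
another shows that it contains the generators
(Section~\ref{sec:2}). Any semimodule with these two properties equals both
$|\Sb|$ and $C$ (Section~\ref{sec:3}). In Section~\ref{sec:4} we treat valuated
bimatroids in the same way, and note that \eqref{eq:star} cuts out $\trop(L)$
exactly.

\begin{example}
For $A=\left[\begin{smallmatrix}1&1\\0&t\end{smallmatrix}\right]$ we have
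$h_1=h_2=0$ and $h_{12}=1$, so \eqref{eq:star} reads
\[
    v_1\geq0,\qquad v_2\geq0,\qquad v_1\geq\min(1,v_2),\qquad
    v_2\geq\min(1,v_1).
\]
The solution set is the segment from $(0,0)$ to $(1,1)$ together with the
quadrant $[1,\infty]^2$. It is generated by $u_\varnothing=(0,0)$,
$u_1=(\infty,1)$ and $u_2=(1,\infty)$.
\end{example}

\begin{remark}
The proof in \cite{E25}, the only earlier one that we know, identifies
$\varphi(v)$ with the covolume of an auxiliary lattice, using the Smith normal
form and the Cauchy--Binet formula. It then compares covolumes as $v$ is
perturbed, applies a covering lemma derived from Nakayama's lemma, and realizes
the $u_J$ by row reduction, which requires the invariance of $h$ under a change
of basis. Proposition~\ref{prop:laplace} replaces all of these steps. We retain
from \cite{E25} the elementary Lemmas~\ref{lem:semimodule}
and~\ref{lem:support}, the idea of Step~2 and the scalars and compactness
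argument of Step~3 in Proposition~\ref{prop:squeeze}, and the rescaling that
identifies $\pi(|\Sigma_L|)$.

Our model is the theory of tropical linear spaces; see \cite[Chapter~4]{MS} and
\cite[Theorem~B]{BEZ}. The inequalities \eqref{eq:star} are a lattice version
of the circuit conditions, and Step~1 adapts the easy half of Speyer's
loop-free criterion \cite[Section~2]{Speyer}. The vectors $z^I$ in
Proposition~\ref{prop:laplace} are built like cocircuits, which are known to
generate a tropical linear space; see \cite{MT} and \cite[Section~5]{YY}. None
of these results is assumed below.
\end{remark}

\section{Two Laplace expansions}\label{sec:2}

This section contains the algebra needed to identify $\trop(L)$.

\begin{lemma}\label{lem:semimodule}
The set $\trop(L)$ is a semimodule.
\end{lemma}

\begin{proof}
Stability under $\odot$ holds because $0\in L$ and $t^\lambda L\subset L$ for
real $\lambda\geq0$. Let $x,y\in L$. In each coordinate, at most one
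$c\in\C^\times$ makes the leading terms of $x$ and $cy$ cancel. Any other
$c\in\C^\times$ gives $\val(x+cy)=\val(x)\oplus\val(y)$.
\end{proof}

\begin{proposition}\label{prop:laplace}
Every point of $\trop(L)$ satisfies \eqref{eq:star}, and every generator $u_J$
lies in $\trop(L)$.
\end{proposition}

\begin{proof}
\emph{Expansion along a row.} Let $v=\val(x)$ with $x\in L$, and let
$j\notin J$. We may assume $h_J<\infty$. Choose $I$ with
$\val(\det A_{I\times J})=h_J$. Append the row $(x_k)_{k\in Jj}$ to
$A_{I\times Jj}$, and let $D$ be the determinant of the resulting square
matrix. Since $x$ is an $\Ocal_K$-linear combination of the rows of $A$, the
element $D$ is an $\Ocal_K$-linear combination of minors of $A$ with column set
$Jj$. Thus $\val(D)\geq h_{Jj}$. Expanding $D$ along the new row gives
\[
    x_j\det A_{I\times J}
    =\pm D+\sum_{k\in J}\pm\,x_k\det A_{I\times(Jj\setminus k)},
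\]
and taking valuations gives \eqref{eq:star}.

\smallskip
\emph{Expansion along a column.} Let $J\subsetneq[n]$ with $h_J<\infty$. For
each $I\subset[r]$ of size $|J|+1$, define $z^I\in K^n$ by
$z^I_j:=\det\big(A_{I\times J}\,\big|\,A_{I\times\{j\}}\big)$. Expanding along
the last column gives
\[
    z^I=\sum_{i\in I}\pm\det\big(A_{(I\setminus i)\times J}\big)\,A_i .
\]
The coefficients have valuation at least $h_J$, so $t^{-h_J}z^I\in L$. Now
$z^I_j=0$ for $j\in J$, and $z^I_j=\pm\det A_{I\times Jj}$ for $j\notin J$.
Therefore
\[
    u_J=\bigoplus_I\val\big(t^{-h_J}z^I\big),
\]
which lies in $\trop(L)$ by Lemma~\ref{lem:semimodule}. (If $|J|=r$, the sum is
empty and $u_J=\val(0)$.)
\end{proof}

We also record what membership in $|\Sigma|$ means. Call a set $J$
\emph{optimal} at $v\in\R^n$ if $v_J-h_J=\varphi(v)$. An optimal set has
$h_J<\infty$, since $\varphi(v)\geq0$.

\begin{lemma}\label{lem:support}
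Let $h$ satisfy \eqref{eq:H}. A point $v\in\R^n$ lies in $|\Sigma|$ if and only
if every $j\in[n]$ belongs to a set that is optimal at $v$.
\end{lemma}

\begin{proof}
An optimal set $J$ stays optimal when we increase the coordinates in $J$ and
decrease the others. So the region where $J$ is optimal has dimension $n$
whenever it is nonempty. The label of the smallest cell containing $v$ is
therefore the union of all sets that are optimal at $v$.
\end{proof}

\section{Proof of the main results}\label{sec:3}

Both theorems rest on the following statement, in which no lattice appears.

\begin{proposition}\label{prop:squeeze}
Let $h$ satisfy \eqref{eq:H}. Let $X\subset\Rb^n$ be a semimodule that contains
every generator $u_J$ and whose points all satisfy \eqref{eq:star}. Then
$X=|\Sb|=C$ and $X\cap\R^n=|\Sigma|$.
\end{proposition}

\begin{proof}
For a given $v\in\R^n$ we write $f(J):=v_J-h_J\in\R\cup\{-\infty\}$.

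\smallskip
\emph{Step 1: $X\cap\R^n\subset|\Sigma|$.} Let $v\in X\cap\R^n$, let $J$ be
optimal at $v$, and let $j\notin J$. Subtracting both sides of \eqref{eq:star}
from $v_{Jj}$ gives
\begin{equation}\label{eq:swap}
    f(J)\leq\max\Big(f(Jj),\ \max_{k\in J}f(Jj\setminus k)\Big).
\end{equation}
So one of the sets on the right is also optimal, and it contains $j$. By
Lemma~\ref{lem:support}, $v\in|\Sigma|$.

\smallskip
\emph{Step 2: $X\subset|\Sb|$.} The generator $u_\varnothing=(h_1,\dots,h_n)$
has finite coordinates. Any $v\in X$ is thus the limit, as $s\to\infty$, of the
points $v\oplus(s\odot u_\varnothing)\in X\cap\R^n$.

\smallskip
\emph{Step 3: $|\Sb|\subset C$.} Let $v\in|\Sigma|$ and $j\in[n]$. By
Lemma~\ref{lem:support} there is an optimal set of the form $Jj$ with
$j\notin J$. Then $h_J<\infty$ by \eqref{eq:H}, and
$\lambda:=f(Jj)-f(J)\geq0$. For every $k\notin J$ we have
\[
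    \lambda+u_{J,k}=v_k+f(Jj)-f(Jk)\geq v_k,
\]
with equality for $k=j$. So $w^{(j)}:=\lambda\odot u_J\in C$ is coordinatewise
at least $v$, and agrees with $v$ in coordinate $j$. Hence
$v=w^{(1)}\oplus\dots\oplus w^{(n)}\in C$. Finally, $C$ is closed, being a
continuous image of a finite power of the compact space $[0,\infty]$.

\smallskip
Since $C\subset X$ by hypothesis, Steps 2 and 3 give $X=|\Sb|=C$. In particular
$|\Sigma|\subset X$, so the inclusion of Step~1 is an equality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

By Lemma~\ref{lem:semimodule} and Proposition~\ref{prop:laplace}, we may take
$X=\trop(L)$ in Proposition~\ref{prop:squeeze}. This gives
\begin{equation}\label{eq:main}
    \trop(L)=|\Sb_L|=C\qquad\text{and}\qquad\trop(L)\cap\R^n=|\Sigma_L|.
\end{equation}

The tropical linear space $\trop(\PP(V))$ is the closure of the set of classes
$\pi(\val(x))$ with $x\in V\cap(K^\times)^n$. Every such $x$ has $t^sx\in L$
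for large $s$, so this set is $\pi(|\Sigma_L|)$. It is a finite union of
polyhedra, hence already closed.

We turn to the dimension. Let $v\in|\Sigma_L|$ and let $J$ be optimal at $v$,
so that $|J|\leq r$. By \eqref{eq:swap}, each $v_j$ with $j\notin J$ equals
either $h_{Jj}-h_J$ or $v_k+h_{Jj\setminus k}-h_J$ for some $k\in J$. Thus
finitely many affine spaces of dimension at most $r$ cover $|\Sigma_L|$.

For the lower bound, choose $J$ with $A_{[r]\times J}$ invertible. If all
coordinates of $w\in\R^J$ are large, then
$(t^{w_j})_{j\in J}\,A_{[r]\times J}^{-1}\in\Ocal_K^r$. So the projection of
$\trop(L)$ to the coordinates $J$ contains a translated orthant of $\R^J$. By
\eqref{eq:main}, this orthant lies in the closure of the projection of
$|\Sigma_L|$, which is a finite union of polyhedra. Hence
$\dim(\Sigma_L)=r$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

This is the equality $|\Sb_L|=C$ in \eqref{eq:main}. \qed

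\section{The non-realizable case}\label{sec:4}

Proposition~\ref{prop:squeeze} also gives the extension of Theorem~\ref{thm:B}
to valuated bimatroids \cite[Theorem~4.5(2)]{E25}. We state it for the
following class of functions, due to Murota and Shioura \cite{MSh}.

\begin{definition}
A function $h\colon2^{[n]}\to\Rb$ is \emph{$M^\natural$-convex} if, for all
$I,J\subset[n]$ and $j\in I\setminus J$,
\begin{equation}\label{eq:exchange}
    h_I+h_J\geq\min\Big(h_{I\setminus j}+h_{Jj},\
    \min_{k\in J\setminus I}\big(h_{Ik\setminus j}+h_{Jj\setminus k}\big)\Big).
\end{equation}
\end{definition}

A valuated bimatroid \cite{Murota} assigns a value $\nu(R,I)\in\Rb$ to each
pair $R\subset[r]$, $I\subset[n]$ of equal size, with
$\nu(\varnothing,\varnothing)=0$. One of its axioms says that, for
$j\in I\setminus J$, the sum $\nu(R,I)+\nu(S,J)$ is at least
\[
    \nu(R\setminus i,I\setminus j)+\nu(Si,Jj)
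    \qquad\text{or}\qquad
    \nu(R,Ik\setminus j)+\nu(S,Jj\setminus k)
\]
for some $i\in R\setminus S$ or some $k\in J\setminus I$, respectively. Its
entropy vector is $h_I:=\min_R\nu(R,I)$. As observed in \cite{E25}, choosing
$R$ and $S$ to attain $h_I$ and $h_J$ gives \eqref{eq:exchange}. The bimatroid
is \emph{loopless} if all $h_j$ are finite, and then the next theorem applies.

\begin{theorem}
Let $h$ be $M^\natural$-convex, with $h_\varnothing=0$ and $h_j<\infty$ for all
$j\in[n]$. Let $P\subset\Rb^n$ be the solution set of \eqref{eq:star}. Then
$P=|\Sb|=C$.
\end{theorem}

\begin{proof}
Taking $J=\varnothing$ in \eqref{eq:exchange} gives
$h_I\geq h_{I\setminus j}+h_j$, so \eqref{eq:H} holds. The right side of
\eqref{eq:star} is nondecreasing in $v$, and grows by at most $\lambda$ when
$v$ is replaced by $\lambda\odot v$. Hence $P$ is a semimodule.

It remains to check \eqref{eq:star} for a generator $v=u_I$. If $j\in I$, the
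left side is infinite. Otherwise, \eqref{eq:exchange} with $Ij$ in place of $I$
reads
\[
    h_{Ij}+h_J\geq\min\Big(h_I+h_{Jj},\
    \min_{k\in J\setminus I}\big(h_{Ik}+h_{Jj\setminus k}\big)\Big),
\]
and subtracting $h_I$ gives \eqref{eq:star}. Now apply
Proposition~\ref{prop:squeeze} to $X=P$.
\end{proof}

\begin{remark}
The proof that $P$ is a semimodule does not use \eqref{eq:exchange}. When $h$
comes from a lattice $L$, Proposition~\ref{prop:laplace} shows that $P$
contains the generators. Proposition~\ref{prop:squeeze} then gives
$P=|\Sb_L|=\trop(L)$, so the inequalities \eqref{eq:star} define $\trop(L)$,
including its points with infinite coordinates.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BEZ}
M.~Brandt, C.~Eur and L.~Zhang,
\emph{Tropical flag varieties},
Adv. Math. \textbf{384} (2021), 107695.

\bibitem{E22}
Y.~El~Maazouz,
\emph{The Gaussian entropy map in valued fields},
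Algebr. Stat. \textbf{13} (2022), 1--18.

\bibitem{E25}
Y.~Elmaazouz,
\emph{How to tropicalize a non-Archimedean lattice},
arXiv:2512.12127.

\bibitem{MS}
D.~Maclagan and B.~Sturmfels,
\emph{Introduction to Tropical Geometry},
Grad. Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

\bibitem{Murota}
K.~Murota,
\emph{Finding optimal minors of valuated bimatroids},
Appl. Math. Lett. \textbf{8} (1995), 37--41.

\bibitem{MSh}
K.~Murota and A.~Shioura,
\emph{M-convex function on generalized polymatroid},
Math. Oper. Res. \textbf{24} (1999), 95--105.

\bibitem{MT}
K.~Murota and A.~Tamura,
\emph{On circuit valuation of matroids},
Adv. in Appl. Math. \textbf{26} (2001), 192--225.

\bibitem{Speyer}
D.~E.~Speyer,
\emph{Tropical linear spaces},
SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

\bibitem{YY}
J.~Yu and D.~S.~Yuster,
\emph{Representing tropical linear spaces by circuits},
arXiv:math/0611579.

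\end{thebibliography}

\end{document}
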